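\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{On two-spheres in small exotic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{SW}
\newcommand{\SpinC}{{\mathrm{Spin}}^c}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\spinct}{\mathfrak{t}}
\newcommand{\Zbar}{\overline{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Exotic symplectic copies of $S^2\times S^2$ and $\CP\#\mCP$ have recently
been found. We show that each of these two topological manifolds has a smooth
structure in which no smoothly embedded two-sphere, of any self-intersection
number, has simply-connected complement.
\end{abstract}

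\maketitle

\section{Introduction}

The work of Donaldson~\cite{Donaldson} and Freedman~\cite{Freedman} started a
long search for exotic simply-connected four-manifolds of small Euler
characteristic. Kotschick~\cite{KotschickBarlow} showed that the Barlow surface
is an exotic $\CP\#8\mCP$, Park~\cite{Park} built an exotic $\CP\#7\mCP$ by
rational blow-down, and Akhmedov and Park~\cite{AP} reached $\CP\#2\mCP$. Very
recently, Kronheimer and Szab\'o, building on a construction of Alp\"oge and
Claude, obtained exotic symplectic copies of $S^2\times S^2$ and $\CP\#\mCP$
respectively. See~\cite{Pencils} for these references and for further examples.

Given such a manifold, one wants to know which of the two-spheres in the
standard model survive in it. Ozsv\'ath and Szab\'o~\cite{OSPark} proved that
Park's manifold has no sphere of square $-1$. Non-vanishing of the
Seiberg-Witten invariant also excludes homologically essential spheres of
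non-negative square. These arguments do not exclude spheres of square at most
$-2$, which are plentiful in algebraic surfaces. Indeed, as far as we know, it
is an open problem whether there is a closed, simply-connected four-manifold
with $b_2>0$ which contains no essential smoothly embedded sphere. A manifold
with non-trivial invariants for both of its orientations would be an example
(compare~\cite{KotschickOrient}, \cite{Yasui}). However, no simply-connected
manifold of this kind appears to be known, and when $b_2^+,b_2^->1$ it is
conjectured that there is none~\cite[Conjecture~1.8]{KNY}.

In this note, we eliminate all spheres with simply-connected complement,
whatever their square.

\begin{theorem}
\label{thm:Main}
Each of the topological manifolds $S^2\times S^2$ and $\CP\#\mCP$ has a smooth
structure, with non-trivial Seiberg-Witten invariant, which contains no
smoothly embedded two-sphere with simply-connected complement.
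\end{theorem}

The fibers and holomorphic sections of the Hirzebruch surfaces have
simply-connected complements, and their squares take all integer values. None
of these spheres is carried to a smooth sphere in our manifolds by any
homeomorphism.

The proof does not obstruct spheres in a given manifold. Instead, it uses a
single sphere to build a second manifold which has no essential spheres at all.

\begin{theorem}
\label{thm:Dichotomy}
Let $X$ be a smooth four-manifold, homeomorphic to $S^2\times S^2$ or
$\CP\#\mCP$, with non-trivial Seiberg-Witten invariant. Suppose that $X$
contains a smoothly embedded two-sphere with simply-connected complement. Then
there is a smooth four-manifold $X'$, homeomorphic to $X$, which has
non-trivial Seiberg-Witten invariants for both orientations. It contains no
homologically essential smoothly embedded sphere or torus.
\end{theorem}

The same construction restricts the spheres in any one of these manifolds, with
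no assumption on the fundamental group of the complement.

\begin{theorem}
\label{thm:Handles}
Let $X$ be a smooth four-manifold, homeomorphic to $S^2\times S^2$ or
$\CP\#\mCP$, with non-trivial Seiberg-Witten invariant. If $S\subset X$ is a
smoothly embedded two-sphere in a primitive homology class, then every handle
decomposition of the exterior of $S$ has both one-handles and three-handles.
\end{theorem}

The manifold $X'$ is the double of the exterior of the sphere. We view it as
the result of a cut-and-paste operation in the spirit of the rational blow-down
of Fintushel and Stern~\cite{QBD}: a neighborhood of the sphere is replaced by
the mirror image of its own exterior. The idea of playing a piece of a
four-manifold against its mirror image comes from Yasui~\cite{Yasui}. His paper
and its sequel~\cite{KNY} are the closest earlier work. They prove vanishing
theorems for manifolds without one-handles, using the stable cohomotopy
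invariants of connected sums, and they give no existence results. The use of
definite manifolds to study spheres in $S^2\times S^2$ goes back to
Kuga~\cite{Kuga}.

Theorem~\ref{thm:Main} falls short of solving the problem stated above, since we
do not exclude essential spheres whose complement has non-trivial fundamental
group. Its proof is also non-constructive: we do not know whether the manifolds
of~\cite{Pencils} already have the stated property, or whether they have to be
modified. We return to these points at the end of Section~\ref{sec:Double}.

\section{Seiberg-Witten theory}
\label{sec:SW}

All manifolds and embeddings are smooth and oriented from now on, and we
identify $H^2$ with $H_2$ on closed four-manifolds. We recall what we need of
the theory for manifolds with $b_2^+=1$; see~\cite{KMthom}, \cite{LiLiu},
\cite{OSPark}.

Let $X$ be closed and connected, with $H_1(X;\Z)=0$ and $b_2^+(X)=1$. The first
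Chern class identifies $\SpinC$ structures on $X$ with characteristic vectors
$K\in H^2(X;\Z)$. The corresponding moduli space has formal dimension
$$\tfrac14\bigl(K^2-2\chi(X)-3\sigma(X)\bigr).$$
Suppose that this is non-negative, and let $H\in H^2(X;\R)$ satisfy $H^2>0$ and
$K\cdot H\neq 0$. Then there is an integer $\SW_{X,H}(K)$. It counts solutions
to a small perturbation of the equations, for any metric whose self-dual
harmonic form $\omega$ is normalized by $\omega\cdot H>0$ and satisfies
$(K\cdot\omega)(K\cdot H)>0$. If it is non-zero, then the unperturbed equations
have a solution for every such metric. The overall sign of the invariant will
play no role.

We call $X$ a \emph{homology sphere bundle} if
$$H_1(X;\Z)=0\qquad\text{and}\qquad b_2^+(X)=b_2^-(X)=1.$$
In this case $2\chi+3\sigma=8$, so we need only consider classes with
$K^2\geq 8$. The orthogonal complement of such a class is negative-definite.
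Consequently,
\begin{equation}
\label{eq:LightCone}
K\cdot\alpha\neq 0\qquad\text{for every non-zero $\alpha\in H^2(X;\R)$ with
$\alpha^2\geq 0$.}
\end{equation}
Thus no wall is ever crossed, and up to sign $\SW_{X,H}(K)$ is independent of
$H$. We write it as $\SW_X(K)$, and we call $K$ a \emph{basic class} if
$K^2\geq 8$ and $\SW_X(K)\neq 0$. The phrase ``non-trivial Seiberg-Witten
invariant'' in the introduction means that there is a basic class.

The next two lemmas are standard. We include the arguments because of the
dependence on chambers.

\begin{lemma}
\label{lemma:Symplectic}
A symplectic four-manifold which is homeomorphic, but not diffeomorphic, to
$S^2\times S^2$ or $\CP\#\mCP$ has a basic class.
\end{lemma}

\begin{proof}
Let $\omega$ be the symplectic form and $K$ its canonical class. Then $K^2=8$,
so $K\cdot[\omega]\neq 0$ by~\eqref{eq:LightCone}. A closed symplectic
four-manifold with $K\cdot[\omega]<0$ is rational or ruled~\cite{Liu},
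\cite{OhtaOno}, and ours would then be standard. Hence $K\cdot[\omega]>0$. This
is precisely the condition that no wall separates small perturbations from
Taubes's large perturbation, for which the invariant of the canonical $\SpinC$
structure is $\pm1$ by~\cite{Taubes}.
\end{proof}

\begin{lemma}
\label{lemma:Adjunction}
Let $X$ be a homology sphere bundle with a basic class $K$. Let
$\Sigma\subset X$ be a closed, connected surface of genus $g$ with
$[\Sigma]\neq 0$ and $[\Sigma]^2\geq 0$. Then $g\geq 2$, and
\begin{equation}
\label{eq:Adjunction}
|K\cdot[\Sigma]|+[\Sigma]^2\leq 2g-2.
\end{equation}
\end{lemma}

\begin{proof}
We follow Kronheimer and Mrowka~\cite{KMthom}. It suffices to
prove~\eqref{eq:Adjunction} for $g\geq1$. Indeed, the left-hand side is positive
by~\eqref{eq:LightCone}, so tori are then excluded, and a sphere can be turned
into a torus by adding a trivial handle.

Orient $\Sigma$ so that $K\cdot[\Sigma]>0$, and put $H=K$ and $m=[\Sigma]^2$.
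In $\widetilde X=X\#m\mCP$, consider the proper transform $\widetilde\Sigma$ and
the class $\widetilde K$ given by
$$[\widetilde\Sigma]=[\Sigma]-E_1-\dots-E_m,\qquad
\widetilde K=K+E_1+\dots+E_m.$$
Then $[\widetilde\Sigma]^2=0$ and
$\widetilde K\cdot[\widetilde\Sigma]=K\cdot[\Sigma]+m>0$. The blow-up
formula~\cite{FSthom} gives $\SW_{\widetilde X,H}(\widetilde K)\neq 0$.

Choose metrics on $\widetilde X$ containing a product neck
$[0,R]\times S^1\times\widetilde\Sigma$, where $\widetilde\Sigma$ has constant
curvature. Let $\omega_R$ be the self-dual harmonic form with
$[\omega_R]\cdot H=1$. The classes $[\omega_R]$ lie in the compact set
$$\{\omega\in H^2(\widetilde X;\R)\mid \omega^2\geq 0,\ \omega\cdot H=1\},$$
so the $L^2$ norms of the $\omega_R$ are bounded. The Cauchy-Schwarz inequality
on the neck now shows that $[\omega_R]\cdot[\widetilde\Sigma]\to 0$ as
$R\to\infty$. The only point of this compact set orthogonal to
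$[\widetilde\Sigma]$ is a positive multiple of $[\widetilde\Sigma]$, so
$[\omega_R]$ converges to that point. For large $R$, therefore,
$\widetilde K\cdot[\omega_R]$ is positive, as is $\widetilde K\cdot H$, and so
the equations for $\widetilde K$ have solutions. By~\cite{KMthom}, the existence
of solutions for all large $R$ implies that
$|\widetilde K\cdot[\widetilde\Sigma]|\leq 2g-2$.
\end{proof}

\subsection{Replacing a negative-definite piece}

We will use two facts about negative-definite manifolds bounded by a lens space.
The first extends the rational blow-down formula of~\cite{QBD}. It is a special
case of a theorem of Michalogiorgaki~\cite[Theorem~1]{Mich}, which holds for any
monopole $L$-space in the sense of~\cite{KMOS}.

\begin{theorem}[\cite{Mich}]
\label{thm:Gluing}
Let $Y$ be a lens space or $S^3$, and let
$$X=Z\cup_Y N\qquad\text{and}\qquad X'=Z\cup_Y N'$$
be closed four-manifolds with $b_1=0$ and $b_2^+=1$. Assume that $N$ and $N'$
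are negative-definite, with $b_1(N)=b_1(N')=0$. Let $\spinc$ and $\spinc'$ be
$\SpinC$ structures on $X$ and $X'$ which agree over $Z$ and have the same
non-negative formal dimension. If $H\in H_2(Z;\Z)$ satisfies $H^2>0$ and
$c_1(\spinc)\cdot H\neq0$, then
$$\SW_{X,H}(\spinc)=\pm\SW_{X',H}(\spinc').$$
\end{theorem}

The second fact concerns the correction terms $d(Y,\spinct)\in\Q$ of Ozsv\'ath
and Szab\'o. Suppose that a rational homology sphere $Y$ bounds a
negative-definite four-manifold $W$. By~\cite[Theorem~9.6]{AbsGraded}, every
$\SpinC$ structure $\spinc$ on $W$ satisfies
\begin{equation}
\label{eq:CorrectionTerm}
c_1(\spinc)^2+b_2(W)\leq 4\,d(Y,\spinc|_Y).
\end{equation}
For $n\geq 1$, let $Y_n$ be the oriented boundary of the disk bundle over $S^2$
with Euler number $-n$. It has $n$ $\SpinC$ structures.
By~\cite[Proposition~4.8]{AbsGraded}, the numbers $4\,d(Y_n,\spinct)$, listed
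with multiplicity, are
\begin{equation}
\label{eq:LensSpace}
1-\frac{x^2}{n},\qquad\text{where $-n<x\leq n$ and $x\equiv n\pmod 2$.}
\end{equation}

\section{The double of a sphere exterior}
\label{sec:Double}

Let $X$ be a homology sphere bundle, and let $S\subset X$ be a two-sphere whose
homology class is primitive and has square $-n<0$. Let $N$ be a closed tubular
neighborhood of $S$, so that $\partial N=Y_n$. Let $Z$ be the exterior of $S$,
that is, the closure of $X\setminus N$.

For a sphere of any square, the homology sequence of the pair $(X,Z)$ reads
\begin{equation}
\label{eq:Pair}
0\longrightarrow H_2(Z;\Z)\longrightarrow H_2(X;\Z)
\stackrel{\cdot[S]}{\longrightarrow}\Z\longrightarrow H_1(Z;\Z)
\longrightarrow 0.
\end{equation}
The intersection form of $X$ is unimodular, so $[S]$ is primitive if and only if
$H_1(Z;\Z)=0$. In our situation, $H_2(Z;\Z)$ is the orthogonal complement of
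$[S]$. This lattice has rank one and is positive-definite. Its discriminant is
$n$, since it is the complement of a primitive vector of square $-n$ in a
unimodular lattice. Fix a generator $H$, so that $H^2=n$.

Now reverse the orientation of $Z$. The resulting manifold $\Zbar$ has boundary
$Y_n$, trivial first homology, and intersection form $\langle -n\rangle$, just
as $N$ does. We may therefore put it in place of $N$, to obtain the double
$$X'=Z\cup_{Y_n}\Zbar.$$
Exchanging the two halves gives an orientation-reversing involution $\rho$ of
$X'$.

Theorems~\ref{thm:Main} and~\ref{thm:Dichotomy} will be deduced from the
following more precise statement.

\begin{theorem}
\label{thm:Double}
The double $X'$ is a homology sphere bundle whose intersection form is
isomorphic to that of $X$. There is a square-preserving bijection $K\mapsto K'$
between the characteristic vectors of $X$ and those of $X'$ such that
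$$\SW_{X'}(K')=\pm\SW_X(K)\qquad\text{whenever $K^2\geq 8$.}$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Dichotomy}]
Let $S\subset X$ be a sphere with simply-connected complement. Its class is
primitive by~\eqref{eq:Pair}, and its square is negative by
Lemma~\ref{lemma:Adjunction}. So the construction above applies. Since $Z$ is
simply-connected and $Y_n$ is connected, $X'$ is simply-connected. By
Theorem~\ref{thm:Double} and Freedman's classification~\cite{Freedman}, $X'$ is
homeomorphic to $X$. It has a basic class by Theorem~\ref{thm:Double}, and the
involution $\rho$ shows that it also has one for the opposite orientation.

Let $\Sigma\subset X'$ be a connected surface with $[\Sigma]\neq 0$. The
surfaces $\Sigma$ and $\rho(\Sigma)$ have the same genus and opposite
self-intersection numbers. Lemma~\ref{lemma:Adjunction} applies to at least one
of them, and shows that this genus is at least two.
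\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By~\cite{Pencils}, there is a symplectic four-manifold $X$ which is
homeomorphic, but not diffeomorphic, to the given manifold. It has a basic class
by Lemma~\ref{lemma:Symplectic}. If $X$ contains no sphere with simply-connected
complement, then it is the manifold we want. Otherwise, take the manifold $X'$
of Theorem~\ref{thm:Dichotomy}. It contains no essential sphere, and
by~\eqref{eq:Pair} any sphere with simply-connected complement would be
essential.
\end{proof}

It remains to prove Theorem~\ref{thm:Double}. The issue is that the isomorphism
between the intersection forms of $N$ and $\Zbar$ has no evident relation to the
identification of their boundaries. A $\SpinC$ structure on $Z$ could
conceivably extend over $\Zbar$ only with a smaller square than it does over
$N$, and the corresponding basic class would then be lost. A counting argument
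shows that this cannot happen.

\begin{lemma}
\label{lemma:Sharp}
Let $W$ and $W'$ be compact four-manifolds with oriented boundary $Y_n$, trivial
first integral homology, and intersection form $\langle-n\rangle$. For each
$\SpinC$ structure $\spinct$ on $Y_n$, there is a bijection between its
extensions over $W$ and its extensions over $W'$ which preserves $c_1^2$.
\end{lemma}

\begin{proof}
Fix a generator of $H_2(W;\Z)$. Since $H_1(W;\Z)=0$, evaluating $c_1$ on this
generator identifies the $\SpinC$ structures on $W$ with the integers
$x\equiv n\pmod 2$, and $c_1^2=-x^2/n$. The restriction map
$$H^2(W;\Z)\cong\Z\longrightarrow H^2(Y_n;\Z)\cong\Z/n\Z$$
is onto, because $H^3(W,Y_n;\Z)\cong H_1(W;\Z)=0$. Hence every $\spinct$
extends, and its extensions form one residue class of $x$ modulo $2n$. Let
$x_W(\spinct)$ be the representative of this class in $(-n,n]$.

Inequality~\eqref{eq:CorrectionTerm} says that
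\begin{equation}
\label{eq:Sharp}
1-\frac{x_W(\spinct)^2}{n}\leq 4\,d(Y_n,\spinct)
\end{equation}
for every $\spinct$. As $\spinct$ varies, $x_W(\spinct)$ runs exactly once
through the integers in $(-n,n]$ which are congruent to $n$ modulo $2$.
By~\eqref{eq:LensSpace}, the two sides of~\eqref{eq:Sharp} have the same sum
over all $\spinct$. Therefore equality holds in~\eqref{eq:Sharp} for each
$\spinct$.

The same is true for $W'$, so $x_{W'}(\spinct)=\epsilon\,x_W(\spinct)$ for some
sign $\epsilon=\epsilon(\spinct)$. The map $x\mapsto\epsilon x$ is the required
bijection from $x_W(\spinct)+2n\Z$ to $x_{W'}(\spinct)+2n\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Double}]
The Mayer-Vietoris sequence gives $H_1(X';\Z)=0$. Since $Y_n$ is a rational
homology sphere, the rational intersection form of $X'$ is
$\langle n\rangle\oplus\langle-n\rangle$. Thus $X'$ is a homology sphere bundle.

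As $H^1(Y_n;\Z)=0$, a $\SpinC$ structure on $X$ is the same thing as a $\SpinC$
structure on $Z$ together with an extension of its boundary value over $N$.
Moreover, $c_1^2$ is the sum of the contributions from the two pieces. The same
holds for $X'$, with $\Zbar$ in place of $N$. Applying Lemma~\ref{lemma:Sharp}
to $W=N$ and $W'=\Zbar$, we obtain a bijection $K\mapsto K'$ which preserves
both the square and the restriction of the $\SpinC$ structure to $Z$.

A class on $X$ or on $X'$ is zero if and only if it has square zero and vanishes
on $H$, because the orthogonal complement of $H$ is negative-definite. So $K=0$
if and only if $K'=0$. It follows that the form of $X$ is even if and only if
the form of $X'$ is even. Both forms are unimodular and indefinite of rank two,
so they are isomorphic.

Finally, suppose that $K^2\geq 8$. The moduli spaces for $K$ and $K'$ have the
same non-negative formal dimension, and $K\cdot H\neq 0$
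by~\eqref{eq:LightCone}. Theorem~\ref{thm:Gluing} gives
$\SW_{X',H}(K')=\pm\SW_{X,H}(K)$.
\end{proof}

We close this section by explaining what is left open. Theorem~\ref{thm:Double}
makes no assumption on $\pi_1(Z)$. So for any primitive sphere in a homology
sphere bundle with a basic class, the double $X'$ contains no essential spheres
or tori. However, $X'$ retracts onto $Z$, so it is simply-connected only when
$Z$ is. This is the only reason for the hypothesis on the complement in
Theorem~\ref{thm:Main}.

For $S^2\times S^2$, the spheres which remain can be described more precisely.
Suppose that a sphere in a homology sphere bundle represents $p\alpha$, where
$p$ is prime and $\alpha^2\neq0$. The inequalities of Rokhlin~\cite{Rokhlin} and
Hsiang and Szczarba~\cite{HS} give
$\lfloor p^2/4\rfloor\,|\alpha^2|\leq 1$, which is impossible for an even form.
Together with Lemma~\ref{lemma:Adjunction} and~\eqref{eq:Pair}, this shows that
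an essential sphere in the exotic $S^2\times S^2$ of Theorem~\ref{thm:Main}, if
there is one, is primitive, has negative square, and has a complement whose
fundamental group is perfect and non-trivial.

Algebraic geometry suggests that such spheres do not exist. If a minimal surface
of general type with $K^2=8$ and $\chi=4$ contained a smooth rational curve of
square $-n$, with $n\geq2$, then Miyaoka's inequality~\cite{Miyaoka} would give
$$8+\frac{(n-2)^2}{n}\leq 3\Bigl(2+\frac1n\Bigr),$$
which is false. We do not know how to prove a smooth version of this inequality.

\section{Surfaces in the exterior}
\label{sec:Exterior}

We keep the notation of Section~\ref{sec:Double}. Besides closed surfaces in
$X'$, the double also controls surfaces with boundary in $Z$.
Theorem~\ref{thm:Handles} is a consequence of the case of disks in the following
inequality.

\begin{theorem}
\label{thm:Exterior}
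Let $X$ be a homology sphere bundle with a basic class. Let $Z$ be the exterior
of a two-sphere in a primitive homology class, and let $H$ generate $H_2(Z;\Z)$.
If $F\subset Z$ is a connected, properly embedded surface with non-empty
boundary and $[F]\cdot H\neq 0$, then
$$\chi(F)\leq-\,|[F]\cdot H|.$$
\end{theorem}

\begin{proof}
The sphere has negative square by Lemma~\ref{lemma:Adjunction}, so we can form
the double $X'$. By Theorem~\ref{thm:Double}, it has a basic class $K'$.

Since $H_1(Z;\Z)=0$, intersection with $H$ identifies $H_2(Z,\partial Z;\Z)$
with $\Z$. Sending a relative cycle $c$ to $c-\rho_*c$ defines a homomorphism
$$H_2(Z,\partial Z;\Z)\longrightarrow H_2(X';\Z).$$
Let $\alpha$ be the image of the generator. Then $\alpha\cdot H=1$, so
$\alpha\neq0$. Also $\rho_*\alpha=-\alpha$, and $\rho$ reverses orientation, so
$\alpha^2=0$. The integer $K'\cdot\alpha$ is even, because $K'$ is
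characteristic, and it is non-zero by~\eqref{eq:LightCone}. Thus
$|K'\cdot\alpha|\geq2$.

Put $k=[F]\cdot H$, and isotope $F$ to be a product near the boundary. The
double of $F$ is a closed, connected surface in $X'$. It represents $k\alpha$
and has Euler characteristic $2\chi(F)$. Lemma~\ref{lemma:Adjunction} now gives
\[
2|k|\leq|K'\cdot k\alpha|\leq-2\chi(F).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Handles}]
By Theorem~\ref{thm:Exterior}, the exterior $Z$ contains no properly embedded
disk $D$ with $[D]\cdot H\neq0$. We will find such a disk if either kind of
handle is missing.

Suppose that $Z$ has a handle decomposition with no three-handles. Then the
cocores of the two-handles are properly embedded disks which generate
$H_2(Z,\partial Z;\Z)$. One of them has non-zero intersection number with $H$.

Suppose instead that there are no one-handles. Then there is a single
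zero-handle $B$, and we may assume that all the two-handles are attached to it.
The core of each two-handle, together with the cone in $B$ on its attaching
circle, is a cycle, and these cycles generate $H_2(Z;\Z)$. Choose a core $D$
whose cycle is a non-zero multiple of $H$. Join $\partial B$ to $\partial Z$ by
an arc which misses $D$ and the interior of $B$. Deleting the interior of $B$
and a neighborhood of this arc leaves a manifold diffeomorphic to $Z$, whose
inclusion in $Z$ is a homotopy equivalence. In this manifold $D$ is properly
embedded, and its intersection number with $H$ is a non-zero multiple of
$H^2=n$.
\end{proof}

\end{document}
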